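# Optimal Regret in Dynamic Fair Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner divides $T$ resources among $n$ agents as they arrive, in order to maximize the Hölder mean of order $q$ of the agents' utilities. Resource types are drawn independently from a known finite distribution in which every type has probability at least $\underline p$. Balseiro and Xia (2022) showed that the regret against the hindsight optimum can be kept at $O(1)$. We determine its optimal order. When utilities are bounded away from zero and $q$ is bounded away from one, we give a policy with regret at most a constant times
$$\min\Big\{\sqrt{T/n},\ \ \frac1{\underline p},\ \ 1-q,\ \ \frac{(1-q)\,n}{\underline p^2\,T}\Big\}.$$
We prove a matching lower bound whenever $T/n$ and $1/(n\underline p)$ exceed absolute constants. In particular, the optimal egalitarian regret over long horizons is $\Theta(1/\underline p)$, with no further dependence on the number of agents, the number of types or a condition number. Under the Nash welfare and the other smooth metrics, the optimal regret vanishes at rate $1/T$. When zero utilities are allowed, the upper bound holds with a constant exponential in $n$, and we show that exponential growth is unavoidable.

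## 1. Introduction

Food banks, hospitals and advertising platforms must hand out resources as they arrive, while treating the recipients fairly over the whole horizon. The Hölder means are a standard way to score the outcome. They range from the utilitarian welfare ($q=1$) through the Nash welfare ($q=0$) to the egalitarian welfare ($q=-\infty$).

Balseiro and Xia (2022) studied this problem for a known distribution with $L$ types. Their main theorem states that a re-solving policy, $\mathsf{BIRT}$, has $O(1)$ egalitarian regret. They also showed that the static fluid policy has $O(1)$ regret for every finite $q$.

Two questions remain. First, the egalitarian bound from their proof is at least of order $n^6L^3S^2/\underline p^2$. Here $S$ is a condition number that can be arbitrarily large even when all utilities lie in $[1/2,1]$, and it is unclear which of these factors are needed. Second, their experiments suggest that re-solving has vanishing regret for finite $q$, which their analysis does not explain.

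**Contributions.** We settle the optimal order of the regret in both cases with one policy, Scarcity Re-solving with Tracking ($\mathsf{SRT}$). Theorem 1 proves the bound displayed in the abstract, and Theorem 2 shows that no online policy does better in the worst case. Table 1 compares the guarantees.

| Welfare metric | Balseiro and Xia (2022) | Optimal worst-case order |
|---|---|---|
| $q=-\infty$ | $O(1)$, with a constant of order at least $n^6L^3S^2/\underline p^2$ | $\min\{\sqrt{T/n},\,1/\underline p\}$ |
| fixed $q\in(-\infty,1)$ | $O(1)$ | $\min\{1,\,n/(\underline p^2T)\}$ |

*Table 1. Regret when utilities are bounded away from zero, in the parameter range of Theorem 2.*

The upper bound needs no nondegeneracy assumption, and the $O(1/T)$ rate holds for every finite distribution. The guarantee survives small errors in the arrival probabilities. A variant of the policy re-solves at only $O(\log\log T)$ epochs on a fixed instance.

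### 1.1. Related work

**Fair allocation.** With an unknown distribution, regret of order $\sqrt T$ is attainable for the egalitarian welfare and related concave objectives (Agrawal and Devanur 2015, Devanur et al. 2019, Kawase and Sumita 2022). Yang et al. (2026) treat finite $q$ and general unknown distributions. They obtain regret $\tilde O(1/T)$ for time-averaged utilities, which is $\tilde O(1)$ on our scale. On their scale, our rate for known finite distributions is $1/T^2$. Zeng and Psomas (2020) obtain Pareto efficiency on every sample path by following one fixed fluid solution. Our policy keeps a supporting price vector on every path while changing its allocation rule over time.

**Dynamic resource allocation.** Bounded regret in network revenue management was proved by Jasin and Kumar (2012) under nondegeneracy, and by Bumpensanti and Wang (2020) and Vera and Banerjee (2021) without it. Li et al. (2024) allow unknown probabilities with infrequent re-solving, and Li and Zhang (2026) give a first-order policy. These bounds depend on the dimension and on sensitivity constants of the fluid program. Arlotto and Gurvich (2019) showed that a rare type forces regret of order $1/\underline p$ in the multisecretary problem, and our lower bound builds on that idea.

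Postponing allocations that may later prove wrong is the principle behind thresholding in Bumpensanti and Wang (2020) and Balseiro and Xia (2022). Our comparison of optimal allocations is in the tradition of Granot and Veinott (1985) on substitutes in network flows. Yang et al. (2026) also use monotonicity properties of welfare maximizers. The exponential drift argument is classical (Hajek 1982).

### 1.2. Notation

We write $[n]=\{1,\dots,n\}$ and $z_+=\max\{z,0\}$. The probability simplex is $\Delta_n$, the all-ones vector is $\mathbf 1$, and $*$ is the coordinatewise product. Agents are indexed by superscripts. Inequalities between vectors are coordinatewise.

## 2. Problem formulation

There are $n\ge2$ agents. In period $t\in[T]$ the planner observes a utility vector $b_t\in[0,1]^n$ and irrevocably chooses $x_t\in\Delta_n$. Cumulative utilities are $B_t=\sum_{s\le t}b_s*x_s$. A policy earns $\mathsf{ALG}=w(B_T)$. The hindsight optimum $\mathsf{OPT}$ is the largest welfare attainable with advance knowledge of all arrivals, and the regret is
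$$\mathcal R_T=\mathbb E[\mathsf{OPT}-\mathsf{ALG}].$$

### 2.1. Welfare metric

The metric is $w=w_q$, where $w_q(U)=(\frac1n\sum_i(U^i)^q)^{1/q}$, extended by continuity to $q\in\{0,-\infty\}$ and to the boundary of $\mathbb R^n_+$. Greedy allocation has zero regret at $q=1$, so we assume $q<1$ and put $\kappa=1-q$.

The function $w_q$ is concave, homogeneous, and nondecreasing in both $U$ and $q$. For finite $q$ and $U>0$, differentiation gives
$$\partial_iw(U)=\frac1n\Big(\frac{w(U)}{U^i}\Big)^{\kappa},\qquad -v^\top\nabla^2w(U)\,v\le\kappa\sum_i\partial_iw(U)\frac{(v^i)^2}{U^i}.\tag{1}$$
Also $w(U')\le\nabla w(U)\cdot U'$ for all $U'\ge0$, with equality at $U'=U$.

### 2.2. Arrival model

Arrivals are independent with a known finite distribution $P$, under which type $\beta_\ell$ has probability $p_\ell$. If the zero vector is a type, we allocate it arbitrarily and omit it from the index set $[L]$.

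**Definition 1.** Let $\delta\in(0,1/2]$ and $\underline p\in(0,1]$. Among the distributions in which every type has probability at least $\underline p$:

- $\mathcal P_+(\delta,\underline p)$ contains those in which all utilities are at least $\delta$.
- $\mathcal P_0(\delta,\underline p)$ contains those in which all nonzero utilities, and all means $\mathbb E[b^i]$, are at least $\delta$.

Every finite distribution in which each agent values some type belongs to some class $\mathcal P_0(\delta,\underline p)$. Set $\Lambda=1/\delta$ when working with $\mathcal P_+$ and $\Lambda=\delta^{-n}$ when working with $\mathcal P_0$. Throughout,
$$u=\frac Tn,\qquad \varepsilon=\frac{\underline p}{9\Lambda},\qquad D=\min\Big\{\sqrt u,\frac1{\underline p}\Big\},\qquad\Psi=\min\Big\{D,\frac{\kappa D^2}{u}\Big\}.$$
Thus $\Psi$ is the expression in the abstract.

## 3. Fluid problem and safe allocations

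In this section $q$ is finite. Given supplies $M_\ell>0$, a *flow* is an array $y\ge0$ with $\sum_iy_\ell^i=M_\ell$. It generates utilities $R(y)=\sum_\ell\beta_\ell*y_\ell$. A weight vector $\mu>0$ gives type $\ell$ the price $\pi_\ell=\max_i\mu^i\beta_\ell^i$. We say that $\mu$ *supports* $y$ if $\mu^i\beta_\ell^i=\pi_\ell$ whenever $y_\ell^i>0$.

Suppose $\tau$ periods remain and the agents hold utilities $V\ge0$. The *fluid problem* maximizes $w(V+R(y))$ over flows with supplies $\tau p_\ell$.

We want to make only those allocations that stay optimal when utilities are later perturbed. For sizes $\alpha\in[0,1)$ and $\sigma\ge0$ and a direction $\theta\in[-1,1]^n$, let
$$A_\theta^i(r)=V^i+r+\theta^i(\alpha r+\sigma).$$
The *perturbed fluid problem* is
$$\max_y\ \sum_i\frac{\varphi\big(A_\theta^i(R^i(y))\big)}{1+\theta^i\alpha}.\tag{2}$$
Here $\varphi(z)=z^q/q$, or $\log z$ if $q=0$. It takes its limiting value at $0$ and equals $-\infty$ on negative numbers.

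Suppose some flow makes all the $A^i_\theta$ positive. Since $\varphi'(0^+)=\infty$, the first-order conditions then read
$$y\text{ is optimal}\iff\text{all }A_\theta^i(R^i(y))>0\text{ and the weights }\mu^i=A_\theta^i(R^i(y))^{-\kappa}\text{ support }y.\tag{3}$$
We always select the optimal flow of least Euclidean norm.

Fix an epoch length $0<s<\tau$. The *scarcity problem for type $\ell$* is (2) with $\theta=\mathbf 1$ and with the supply of type $\ell$ alone reduced from $\tau p_\ell$ to $sp_\ell$. Let $\hat y_\ell$ be the allocation of type $\ell$ in its solution. Doing this for each type gives a flow $\hat y$ with supplies $sp_\ell$.

**Lemma 1 (Safe allocations).** *Suppose that*
$$(\tau-s)\,\underline p>2\Lambda(\alpha\tau+n\sigma).\tag{4}$$
*Then for every $\theta\in[-1,1]^n$, the solution $y$ of (2) with supplies $\tau p_\ell$ satisfies $y\ge\hat y$.*

The intuition is that scarcity raises the price of type $\ell$, while $\theta=\mathbf 1$ makes every agent as rich as the perturbation allows. Whatever an agent still receives of type $\ell$ under those conditions, the agent also receives under every other perturbation. The proof is in Appendix A.1.

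## 4. A policy with optimal regret

The policy plans with a vector $V$ of *virtual utilities*. This vector tracks the true utilities, but only at a speed covered by Lemma 1. A few resources are held back until the end to compensate agents who fall short.

For $q=-\infty$ we run the policy with exponent $-T$. For $T<4n$ we allocate arbitrarily.

> **Algorithm 1. Scarcity Re-solving with Tracking ($\mathsf{SRT}$)**
>
> **Initialize** $m=\lfloor n\Psi\rfloor$, $\tau=T-m$ and $V=0$.
>
> **Re-solving epochs.** If $T>n/\underline p^2$, repeat the following while $\tau>1$.
> 1. Set $s=\lfloor\tau/2\rfloor$, $\alpha=\varepsilon$ and $\sigma=\varepsilon\tau/n$. Compute $\hat y$ from the scarcity problems at $V$, and put $r=R(\hat y)$.
> 2. For $s$ periods, divide each type-$\ell$ arrival in the proportions $\hat y_\ell/(sp_\ell)$.
> 3. Add $r$ to $V$. Then *correct* each $V^i$ by moving it as close as possible to agent $i$'s true utility, by a distance of at most $\varrho^i=\varepsilon(r^i+s/n)$. Set $\tau\leftarrow\tau-s$.
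>
> **Final epoch.** Solve the fluid problem at $V$ for the $\tau$ remaining periods and follow its proportions. Add its planned utilities to $V$, with no correction.
>
> **Compensation.** Let $G=B_{T-m}-V$. Set $F=\delta m$ for $\mathcal P_+$ and $F=0$ for $\mathcal P_0$. Let $z\ge0$ be the least number with $\sum_i(-G^i-z)_+\le F$. From the last $m$ resources give agent $i$ the quantity $(-G^i-z)_+/\delta$, and allocate the rest arbitrarily.

For $T\ge4n$ we have $D\ge1$ and $m\le n\sqrt u\le T/2$. Condition (4) holds in every re-solving epoch, because $\tau\underline p/2>4\Lambda\varepsilon\tau$.

### 4.1. Performance analysis

**Theorem 1.** *For each $\delta\in(0,1/2]$ there is a constant $C$, depending only on $\delta$, such that the following hold for all $n$, $T$, $\underline p$ and $q\in[-\infty,1-\delta]$.*

1. *If $P\in\mathcal P_+(\delta,\underline p)$, then $\mathcal R_T(\mathsf{SRT})\le C\,\Psi$.*
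2. *If $P\in\mathcal P_0(\delta,\underline p)$, then $\mathcal R_T(\mathsf{SRT})\le C^n\,\Psi$.*

**Remark.** For every fixed finite distribution, this gives regret $O(1/T)$ for each finite $q$ and $O(1)$ for $q=-\infty$. Agents who value nothing cause no difficulty. They make the welfare identically zero when $q\le0$, and deleting them only rescales it when $q>0$.

The proof rests on two propositions. In both, $q\le 1-\delta$ is finite, $T\ge4n$, and $V$ is the final virtual vector. The first is deterministic.

**Proposition 1.** *On every sample path, $V>0$ and $\lambda=\nabla w(V)$ supports all allocations made in the first $T-m$ periods. Consequently,*
$$\mathsf{OPT}\le w(V)+\lambda\cdot G+m\|\lambda\|_\infty.\tag{5}$$
*Moreover, with $c_0=(\delta/4)^{1+1/\delta}$,*
$$\frac1n\le\|\lambda\|_\infty\le\frac4{\delta n},\qquad w(V)\le2u,\qquad\min_iV^i\ge c_0u.\tag{6}$$

The allocation of the first $T-m$ resources is therefore always Pareto efficient. The regret comes only from the reserve and from the tracking gap $G$, which the second proposition controls.

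**Proposition 2.** *We have $\mathbb E\sum_i(G^i)^4\le CnD^4$, where $C=C(\delta)$ for $\mathcal P_+$ and $C=C(\delta)^n$ for $\mathcal P_0$.*

A typical agent thus ends within $O(D)$ of its target. By (1), such a deviation costs about $\kappa D^2/u$ when this quantity is below $D$, and compensation limits the cost to about $D$ otherwise. Appendices A.2–A.4 give the details.

### 4.2. Lower bounds

**Theorem 2.** *There are absolute constants $c,K>0$ with the following property. For all $n\ge2$, $T\ge Kn$, $\underline p\le1/(20n)$ and $q\in[-\infty,1)$, there is a $P\in\mathcal P_+(1/2,\underline p)$ under which every online policy has $\mathcal R_T\ge c\,\Psi$.*

The hard distribution $P_{d,\eta}$ has a *common* type $\mathbf 1$ with probability $1/d$, and $n$ equally likely *private* types. Private type $i$ is worth $1$ to agent $i$ and $1-\eta$ to everyone else. Over the whole horizon there are enough common resources to nearly balance the agents. Near the end there are too few to offset the fluctuations still to come.

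**Proposition 3.** *Let $d\ge40$, $\eta\in(0,1/2]$ and $T\ge nd^2$. For an absolute constant $c_1>0$, every online policy under $P_{d,\eta}$ satisfies*
$$\mathcal R_T\ge c_1\min\{\eta d,\ \kappa d^2/u\}-4\eta d\,e^{-u/(4d^2)}.$$

Taking $d=40$ and $\eta=1/2$ gives one fixed instance with regret $\Omega(1/T)$ for every finite $q<1$, and $\Omega(1)$ for $q=-\infty$.

**Remark.** In the May 2022 version of their paper, Balseiro and Xia state an extension of their main theorem: for a fixed support, the egalitarian regret stays $O(1)$ when $\underline p=\Omega(T^{-1/2+\gamma})$ with $0<\gamma<1/2$. Proposition 3 shows that this extension cannot hold. With $n=2$, $\eta=1/2$ and $d=T^{1/2-\gamma}$, every policy has regret $\Omega(T^{1/2-\gamma})$. Their theorem for fixed $P$ is unaffected.

The difference between the two parts of Theorem 1 is also necessary.

**Proposition 4.** *For each $n\ge8$ divisible by $4$, there is a $P\in\mathcal P_0(1/8,1/(2n))$ under which the egalitarian regret of any online policies satisfies $\liminf_{T\to\infty}\mathcal R_T\ge2^{n/4}/(32n)$.*

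### 4.3. Misspecification and infrequent re-solving

Algorithm 1 has $O(\log T)$ epochs. To reduce this number, put $\chi_\tau=2\varepsilon^{1/3}\tau^{2/3}$ and define the *accelerated* policy by two changes:

- In every re-solving epoch, replace $\varrho^i$ by $\min\{\varrho^i,\chi_\tau\}$, where $\tau$ is the time remaining when the epoch starts.
- Whenever $\tau'=\lceil3n(\tau/\varepsilon)^{2/3}\rceil\le\tau/2$, use $s=\tau-\tau'$, $\alpha=0$ and $\sigma=5\chi_\tau$.

**Proposition 5.**

1. *Theorem 1 remains true for any arrival process on the same types in which, given the past, each type $\ell$ has probability within $(1\pm\varepsilon/4)p_\ell$.*
2. *For independent arrivals from $P$, the accelerated policy satisfies Theorem 1 and has $O(\log\log T+\log(n/\varepsilon))$ epochs.*

Each re-solving epoch solves $L$ scarcity problems, whereas an epoch of $\mathsf{BIRT}$ solves one linear program.

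### 4.4. Technical novelty

The analysis of $\mathsf{BIRT}$ bounds the change in each entry of an optimal flow separately, and pays for a whole epoch when a concentration event fails. Lemma 1 instead protects all entries at once against a whole box of perturbations. Under $\mathcal P_+$, the supply it withholds from each type is proportional to the total size of the perturbation, which removes $n$, $L$ and $S$ from the constant. Virtual utilities then keep the perturbation inside the box on every path, so there is no failure event to pay for.

## 5. Conclusion

For utilities bounded away from zero, we have determined the minimax regret jointly in the horizon, the number of agents, the smallest type probability and the fairness parameter. Over long horizons it is of order $1/\underline p$ under the egalitarian welfare and vanishes at rate $1/T$ under the smooth metrics.

Our lower bound assumes $\underline p\le1/(20n)$, so the best dependence on $n$ remains open for larger $\underline p$. We have not optimized the dependence on $\delta$, and our constant is not uniform as $q\uparrow1$. We also do not determine the rate of $\mathsf{BIRT}$ itself for finite $q$.

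## References

Agrawal S, Devanur NR (2015) Fast algorithms for online stochastic convex programming. *Proc. SODA*.

Arlotto A, Gurvich I (2019) Uniformly bounded regret in the multisecretary problem. *Stochastic Systems* 9(3).

Balseiro SR, Xia S (2022) Uniformly bounded regret in dynamic fair allocation. arXiv:2205.12447.

Bumpensanti P, Wang H (2020) A re-solving heuristic with uniformly bounded loss for network revenue management. *Management Science* 66(7).

Devanur NR, Jain K, Sivan B, Wilkens CA (2019) Near optimal online algorithms and fast approximation algorithms for resource allocation problems. *Journal of the ACM* 66(1).

Granot F, Veinott AF (1985) Substitutes, complements and ripples in network flows. *Mathematics of Operations Research* 10(3).

Hajek B (1982) Hitting-time and occupation-time bounds implied by drift analysis with applications. *Advances in Applied Probability* 14(3).

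Jasin S, Kumar S (2012) A re-solving heuristic with bounded revenue loss for network revenue management with customer choice. *Mathematics of Operations Research* 37(2).

Kawase Y, Sumita H (2022) Online max-min fair allocation. *Proc. SAGT*.

Li G, Wang Z, Zhang J (2024) Infrequent resolving algorithm for online linear programming. arXiv:2408.00465.

Li M, Zhang J (2026) A first-order learning algorithm for online resource allocation with constant regret. arXiv:2609.05895.

Vera A, Banerjee S (2021) The Bayesian prophet: A low-regret framework for online decision making. *Management Science* 67(3).

Yang Z, Kumar R, Kroer C (2026) Online generalized-mean welfare maximization: Achieving near-optimal regret from samples. arXiv:2602.10469.

Zeng D, Psomas A (2020) Fairness-efficiency tradeoffs in dynamic fair division. *Proc. EC*.

# Appendices

## A. Proofs

### A.1. Proof of Lemma 1

Since $\Lambda\ge1/\delta$, condition (4) gives $\alpha\tau+n\sigma<\delta\tau/2$. Splitting the full supply evenly gives $R^i\ge\delta\tau/n$, and hence $A^i_\theta>0$ for all $i$. In a scarcity problem, even splitting gives $A^i_{\mathbf 1}\ge R^i>0$. So (3) applies to all the problems involved.

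Fix $\ell$, and let $y'$ solve its scarcity problem. Write $R,\mu,\pi$ for the utilities, weights and prices of $y$, and $R',\mu',\pi'$ for those of $y'$.

Form a directed graph on the types and agents. It has an arc $k\to j$ if $y_k^j>(y')_k^j$, and an arc $j\to k$ if $y_k^j<(y')_k^j$. By (3),
$$k\to j\ \Rightarrow\ \mu^j\beta_k^j=\pi_k,\qquad j\to k\ \Rightarrow\ (\mu')^j\beta_k^j=\pi'_k.\tag{7}$$
In particular $\beta_k^j\ge\delta$ on every arc. Put $f(j)=\mu^j/(\mu')^j$ for agents and $f(k)=\pi_k/\pi'_k$ for types. By (7) and the definition of prices, $f$ is nondecreasing along arcs.

*Step 1: the graph is acyclic.* On a directed cycle $f$ is constant, so both equalities in (7) hold on all of its arcs. Define $v_k^j=t/\pi_k$ on its arcs $k\to j$, $v_k^j=-t/\pi_k$ on its arcs $j\to k$, and $v=0$ elsewhere.

The entries of $v$ sum to zero for each type. Also $R(v)=0$, since an agent $j$ on the cycle both gains and loses $t/\mu^j$. For small $t>0$, the flows $y-v$ and $y'+v$ are therefore feasible and optimal in their respective problems. Their squared norms sum to
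$$\|y\|^2+\|y'\|^2-2v\cdot(y-y')+2\|v\|^2<\|y\|^2+\|y'\|^2,$$
contradicting the least-norm selection.

Now suppose, for a contradiction, that there is an arc $i\to\ell$.

*Step 2: agents reachable from $\ell$ gain little.* Follow arcs backward from $i$ until reaching a node with no incoming arc. This node is not $\ell$. It is not another type either: such a type has the same supply in both flows, so an outgoing arc implies an incoming one.

The node is therefore an agent $i_0$ with $R^{i_0}<(R')^{i_0}$. Since $A_\theta\le A_{\mathbf 1}$, we get $f(i_0)>1$. Hence $f(j)>1$ for every agent $j$ reachable from $\ell$. For such an agent $A^j_\theta(R^j)<A^j_{\mathbf 1}((R')^j)$, which gives
$$R^j-(R')^j<\alpha\big(R^j+(R')^j\big)+2\sigma.\tag{8}$$

*Step 3: these agents must absorb the extra supply.* Give an arc $k\to j$ the factor $1/\beta_k^j$ and an arc $j\to k$ the factor $\beta_k^j$. For a node reachable from $\ell$, let $\omega$ be the largest product of factors along a path from $\ell$ to that node, so that $\omega(\ell)=1$. Put $\omega=0$ at all other nodes. By construction, every pair $(k,j)$ satisfies
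$$\big(\omega(j)\beta_k^j-\omega(k)\big)\big(y_k^j-(y')_k^j\big)\ge0.$$
Summing over all pairs yields
$$\sum_j\omega(j)\big(R^j-(R')^j\big)\ge(\tau-s)p_\ell.\tag{9}$$

We claim that $\omega(j)\le\Lambda$ for every agent $j$. A path visits at most $n$ agents, so $\omega(j)\le\delta^{-n}$. For $\mathcal P_+$, note that the factor of $k\to j$ equals $\mu^j/\pi_k$, and the factor of $j\to k$ is at most $\pi_k/\mu^j$. The product telescopes, giving $\omega(j)\le\mu^j/\pi_\ell\le1/\beta_\ell^j\le1/\delta$.

Both $R$ and $R'$ have coordinate sum at most $\tau$. So (8) and (9) give $(\tau-s)p_\ell\le2\Lambda(\alpha\tau+n\sigma)$, contradicting (4). No arc enters $\ell$, and therefore $y_\ell\ge y'_\ell=\hat y_\ell$. ∎

### A.2. Proof of Proposition 1

A correction moves a nonnegative virtual utility toward a nonnegative true utility. Virtual utilities thus stay nonnegative, as Section 3 requires. Applying (3) to the final epoch shows that $V>0$ and that the weights $\mu^i=(V^i)^{-\kappa}$ support the flow planned in that epoch. By (1), $\mu$ is a positive multiple of $\lambda$.

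We show by backward induction that $\mu$ supports the planned flow of every epoch. Consider a re-solving epoch that starts at virtual state $V_0$ with $\tau$ periods remaining and plans $\hat y$. Let $\bar y$ be the sum of the flows planned in this and all later epochs. Its supplies are $\tau p_\ell$.

The corrections to agent $i$ from this epoch onward have total size at most
$$\varepsilon\big(R^i(\bar y)+\tau/n\big)=\alpha R^i(\bar y)+\sigma.\tag{10}$$
Hence, in problem (2) at state $V_0$, there is a $\theta\in[-1,1]^n$ with $A^i_\theta(R^i(\bar y))=V^i$ for all $i$. The weights of $\bar y$ in that problem are exactly $\mu$.

Let $y$ be the solution of that problem. Lemma 1 gives $y\ge\hat y$. By the induction hypothesis $\mu$ supports $\bar y-\hat y$, so
$$\mu\cdot R(y-\hat y)\le\sum_\ell(\tau-s)p_\ell\pi_\ell=\mu\cdot R(\bar y-\hat y).$$
By concavity, $\bar y$ is at least as good as $y$ in (2). It is therefore optimal, and (3) shows that $\mu$ supports it. This completes the induction.

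Actual allocations use only pairs with positive planned flow. Writing $T_0=T-m$, we obtain $\lambda\cdot B_{T_0}=\sum_{t\le T_0}\max_i\lambda^ib_t^i$. Since $\mathsf{OPT}\le\sum_{t\le T}\max_i\lambda^ib_t^i$ and $\lambda\cdot V=w(V)$, inequality (5) follows.

For (6), let $R$ be the total planned utility. Then $|V^i-R^i|\le\varepsilon(R^i+T_0/n)$, and
$$\lambda\cdot R=T_0\,\mathbb E\max_i\lambda^ib^i\ge\delta T_0\|\lambda\|_\infty.$$
As $\varepsilon\le\delta/9$,
$$\frac\delta2T_0\|\lambda\|_\infty\le\big((1-\varepsilon)\delta-\varepsilon\big)T_0\|\lambda\|_\infty\le w(V)\le\frac1n\sum_iV^i\le\frac{2T_0}n.$$
This gives both upper bounds in (6). Some $V^i$ is at most $w(V)$, so (1) gives $\|\lambda\|_\infty\ge1/n$, and then $w(V)\ge\delta u/4$. Finally, (1) gives $V^i\ge(\delta/4)^{1/\kappa}w(V)\ge c_0u$. ∎

### A.3. Proof of Proposition 2

We work under the weaker arrival assumption of Proposition 5(1). In an epoch with length $s$ and planned utilities $r$, let $Z$ be the realized utility gain minus $r$.

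Agent $i$'s gain $X\in[0,1]$ in one period has conditional mean within $(1\pm\varepsilon/4)r^i/s$. For $|a|\le1$ we have $e^{aX}\le1+(a+a^2)X$. Iterating over the periods gives, conditionally on the history before the epoch,
$$\mathbb E\,e^{aZ^i}\le\exp\big((|a|\varepsilon/4+5a^2/4)\,r^i\big).\tag{11}$$

*Case $T>n/\underline p^2$.* Here $D=1/\underline p$. Let $g$ denote the current true utilities minus the virtual ones. A re-solving epoch replaces $g^i$ by $\mathcal S_{\varrho^i}(g^i+Z^i)$, where $\mathcal S_\varrho(v)=\operatorname{sign}(v)(|v|-\varrho)_+$.

Put $a=\varepsilon/2$ and $\Phi(v)=\cosh(av)-1$. Since $\Phi'\ge a\Phi$ on $[0,\infty)$, we have $\Phi(\mathcal S_\varrho(v))\le e^{-a\varrho}\Phi(v)$. By (11), $\mathbb E e^{\pm aZ^i}\le e^{a\varepsilon r^i}$. Conditionally on the history before the epoch, it follows that
$$\mathbb E\,\Phi(g^i_{\rm new})\le e^{-a\varepsilon(r^i+s/n)}\big[(1+\Phi(g^i))e^{a\varepsilon r^i}-1\big]\le e^{-a\varepsilon s/n}\big[\Phi(g^i)+a\varepsilon r^i\big].$$
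Sum over $i$ and use $\sum_ir^i\le s$ and $e^{-t}(1+t)\le1$. By induction, after every re-solving epoch,
$$\mathbb E\sum_i\Phi(g^i)\le n.\tag{12}$$
The final epoch lasts one period and changes each gap by at most $1$. Hence $\mathbb E\sum_i\cosh(aG^i)\le4n$. The claim follows from $v^4\le24a^{-4}\cosh(av)$ and $1/a=18\Lambda D$.

*Case $T\le n/\underline p^2$.* Here $D=\sqrt u$. There is a single epoch, with $r=V$ and $G=Z$. Take $a=1/D$, which lies in $[\varepsilon,1]$. Then (11) gives $\mathbb E\cosh(aG^i)\le\exp(2V^i/u)$.

For $\mathcal P_0$ we use $V^i\le nu$. For $\mathcal P_+$, each agent has positive planned flow of some type, so Proposition 1 gives $\lambda^i\ge\delta\|\lambda\|_\infty\ge\delta/n$. By (1) and (6), $V^i\le2\delta^{-1/\delta}u$. The claim follows as before. ∎

### A.4. Proof of Theorem 1

If $T<4n$, the regret is at most $u\le16\Psi/\delta$. Assume from now on that $T\ge4n$.

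We have $n^{-1/T}w_{-T}\le w_{-\infty}\le w_{-T}$, and every attainable welfare is at most $u$. The egalitarian regret therefore exceeds the regret under $w_{-T}$ by at most $(\log n)/n\le D$. Since $\Psi=D$ for both exponents, it suffices to treat finite $q$.

Below, $C$ denotes varying constants of the form $C(\delta)$ in part 1 and $C(\delta)^n$ in part 2. Define
$$h=\frac{c_0\delta u}{2\kappa},\qquad H=\max\{h,D\},\qquad\text{so that}\qquad\Psi\le\frac{D^2}H\le C\Psi.\tag{13}$$
Let $\hat G$ be $G$ with each coordinate clipped to $[-h,h]$.

*Small deviations.* Put $\zeta=\delta/(2\kappa)\le1/2$. By (6), on the segment from $V$ to $V+\hat G$ each coordinate, and hence also $w$, stays within a factor $1\pm\zeta$ of its initial value. By (1), on this segment
$$\partial_iw\le\lambda^i\Big(\frac{1+\zeta}{1-\zeta}\Big)^\kappa\le\lambda^ie^{3\kappa\zeta}\le3\lambda^i.$$
Taylor's theorem with (1) and (6) then gives
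$$w(V)+\lambda\cdot\hat G-w(V+\hat G)\le\frac{6\|\hat G\|_2^2}{nh}.\tag{14}$$

*Large deviations.* After compensation,
$$B_T^i\ge V^i+\max\{G^i,-z\}\ge V^i+\hat G^i-(z-h)_+.$$
The vector $V+\hat G$ has coordinates at least $c_0u/2$ and welfare at most $3u$. Thus $B_T\ge\big(1-2(z-h)_+/(c_0u)\big)_+(V+\hat G)$, and homogeneity gives
$$w(B_T)\ge w(V+\hat G)-\frac6{c_0}(z-h)_+.\tag{15}$$

Also $\lambda\cdot(G-\hat G)\le\|\lambda\|_\infty\sum_i(G^i-h)_+$. Both $(G^i-h)_+$ and $(\hat G^i)^2/h$ are at most $\min\{|G^i|,(G^i)^2/h\}$. Combining (5), (6), (14) and (15),
$$\mathsf{OPT}-\mathsf{ALG}\le C\Big[\frac mn+\frac1n\sum_i\min\Big\{|G^i|,\frac{(G^i)^2}h\Big\}+(z-h)_+\Big].$$
The first term in brackets is at most $\Psi$. By Proposition 2 and Jensen's inequality, the second has expectation at most $C\min\{D,D^2/h\}=CD^2/H\le C\Psi$.

*The compensation level.* The third term satisfies
$$(z-h)_+\le(H-h)+z\,\mathbf 1\{z>H\},\qquad H-h\le D^2/H\le C\Psi.$$
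Put $Q=\sum_i(G^i)^4$. If $z>0$, its minimality gives $z\le\|G\|_\infty$ and $F=\sum_i(-G^i-z)_+\le Q/z^3$. Hence $z^3\max\{F,z\}\le Q$, and
$$\mathbb E\big[z\,\mathbf 1\{z>H\}\big]\le\frac{\mathbb EQ}{H^2\max\{F,H\}}\le\frac{Cn\Psi^2}{\max\{F,H\}}.$$
In part 1, $\max\{F,H\}\ge\delta\max\{m,1\}\ge\delta n\Psi/2$. In part 2, $H\ge\Psi$ and the factor $n$ is absorbed into the constant. In both cases the last display is at most $C\Psi$. ∎

### A.5. Proofs of Proposition 3 and Theorem 2

*The hindsight optimum.* Let $N_0$ count the common arrivals and $N_i$ those of private type $i$. Put $X=\frac1n\sum_i(N_i-u)_+$ and $v=u-2\eta X\ge0$.

Let agent $i$ keep $\min\{N_i,v\}$ units of its private type. The remaining resources can deliver total utility at least $N_0+(1-\eta)\sum_i(N_i-v)_+$, divided among the agents in any way. Raising everyone to $v$ requires
$$\sum_i(v-N_i)_+=N_0-n(u-v)+\sum_i(N_i-v)_+.$$
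This is affordable, because $\eta\sum_i(N_i-v)_+\le\eta n(X+u-v)\le n(u-v)$. So $\mathsf{OPT}\ge v$.

With $a=1/(2d)$, we have $\mathbb EX\le a^{-1}\mathbb Ee^{a(N_1-u)}\le a^{-1}e^{-au/d+a^2u}$. Therefore
$$\mathbb E\,\mathsf{OPT}\ge u-4\eta d\,e^{-u/(4d^2)}.\tag{16}$$

*An online policy.* Let $W$ be the total quantity of private resources given to agents other than their owners. The mean final utility is $\bar u=u-\eta W/n$. Put $J=\frac1n\sum_i|B_T^i-\bar u|$.

Let $N'_0,N'_1,\dots,N'_n$ count the arrivals in the last $\tau=\lfloor nd^2/256\rfloor$ periods. Since $\sum_i|B_T^i-B^i_{T-\tau}-N'_i|\le N'_0+2W$,
$$J+\frac{3W}n\ge\frac1n\sum_i\big|B^i_{T-\tau}+N'_i-u\big|-\frac{N'_0}n.$$
Let $t=\sqrt{\tau/n}$, which lies in $[d/20,d/16]$. For $i\ge1$, the count $N'_i$ is independent of $B_{T-\tau}$ and has variance at least $t^2/4\ge1$. Lemma 2 in Appendix B gives
$$\mathbb E[J+3W/n]\ge t/8-t^2/d\ge d/320.$$

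For $\gamma\in[0,\eta]$ we have $\min\{J,\kappa J^2/u\}\ge\gamma J-\gamma^2u/(4\kappa)$. By Lemma 3 in Appendix B and $\bar u\le u$,
$$u-\mathsf{ALG}\ge\frac{\eta W}n+\frac1{16}\min\Big\{J,\frac{\kappa J^2}u\Big\}\ge\frac1{16}\Big[\gamma\Big(J+\frac{3W}n\Big)-\frac{\gamma^2u}{4\kappa}\Big].$$
With $\gamma=\min\{\eta,\kappa d/(160u)\}$, the expectation of the right side is at least $\gamma d/10240$. Together with (16), this proves Proposition 3.

*Proof of Theorem 2.* Choose an absolute constant $K_0\ge1$ with $4e^{-K_0/4}\le c_1/2$, and put $K=1600K_0$. Take
$$d=\min\{1/\underline p,\sqrt{u/K_0}\},\qquad\eta=\min\{1/2,\kappa d/u\}.$$
Then $d\ge40$, $T\ge nd^2$ and $P_{d,\eta}\in\mathcal P_+(1/2,\underline p)$. Proposition 3 gives $\mathcal R_T\ge c_1\eta d/2\ge c_1\Psi/(4K_0)$. ∎

### A.6. Proof of Proposition 4

Write $n=4k$ and $\nu=2/(7k+1)$. There are two symmetric sides, each with $k$ core agents and $k$ link agents numbered $1,\dots,k$. The types are listed below, and all unlisted utilities are zero.

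- Each side has a core type of probability $(3k-1)\nu/4\ge1/8$. It is worth $1$ to every agent on that side.
- Each side has link types $j\in[k]$, each of probability $\nu$. Type $j$ is worth $1$ to link agent $j$. It is worth $1/2$ to link agent $j-1$, or to the core agents if $j=1$.
- One middle type of probability $\nu$ is worth $1/2$ to link agent $k$ on both sides.

This distribution belongs to $\mathcal P_0(1/8,1/(2n))$. Give core agents weight $1$ and link agent $j$ weight $2^{-j}$. The core, link and middle types then have prices $1$, $2^{-j}$ and $2^{-k-1}$. Each side has total weight $\Sigma\le n/2$.

Let $X^\pm$ be the total prices of the arrivals belonging to the two sides. Let $Y^\pm$ be the total prices of the middle resources that the policy gives to each side. The quantity $v=(X^++X^-+Y^++Y^-)/(2\Sigma)$ does not depend on the policy. The weighted utility of a side is at most the price of what it receives, so
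$$\mathsf{ALG}\le v-\frac{|X^+-X^-+Y^+-Y^-|}{2\Sigma}.$$

In hindsight, give each core type to its core agents. Working inward from each core, split successive link types so that every agent receives exactly $v$. The definition of $v$ ensures that the two resulting demands for the middle type add up to its supply.

All these quantities are linear in the arrival counts. At the mean counts, they split every link type and the middle type in half. They are therefore feasible outside an event whose probability is exponentially small in $T$. Thus $\mathbb E\,\mathsf{OPT}\ge\mathbb Ev-o(1)$.

Now condition on the history before the last $\tau=4^{k-1}$ periods. The increments of $X^+-X^-$ are independent, centered, bounded by $1$, and have variance at least $1/4$. By Lemma 2, their sum over these periods has expected distance at least $2^k/16$ from any constant. The middle arrivals in these periods have expected total price $\tau\nu2^{-k-1}\le2^k/32$. Hence $\mathbb E|X^+-X^-+Y^+-Y^-|\ge2^k/32$, and dividing by $2\Sigma\le n$ proves the claim. ∎

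### A.7. Proof of Proposition 5

The proof of Theorem 1 uses the law of the arrivals only through (11), which was proved under the assumption of part 1. It remains to prove part 2.

*Proposition 1 still holds.* Smaller corrections preserve (10) in the unmodified epochs, as well as the bound on $|V^i-R^i|$. In a modified epoch, condition (4) holds because
$$2\Lambda n\sigma=\tfrac{20}9\,\underline p\,n(\tau/\varepsilon)^{2/3}<\underline p\,\tau'.$$
Every re-solving epoch leaves at most two thirds of the remaining time. An agent's corrections from a modified epoch onward therefore total at most $\chi_\tau\sum_{j\ge0}(2/3)^{2j/3}\le\sigma$. This bound replaces (10), and the rest of Appendix A.2 is unchanged.

*Proposition 2 still holds.* Only the case $T>n/\underline p^2$ is affected. Let $\tilde g$ follow the recursion of Appendix A.3 with the uncapped radii $\varrho^i$, driven by the variables $r$ and $Z$ of the accelerated policy. The proof of (12) applies to $\tilde g$ for any epoch lengths.

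The maps $\mathcal S_\varrho$ are $1$-Lipschitz. An epoch therefore increases $|g^i-\tilde g^i|$ by at most $(|\tilde g^i+Z^i|-\chi_\tau)_+$. It causes no increase unless $\chi_\tau<\varrho^i\le2\varepsilon\tau$, which requires $\tau>\varepsilon^{-2}$.

For such $\tau$, inequality (12) and Hoeffding's inequality give $\frac1n\sum_i\mathbb E|\tilde g^i+Z^i|^{20}\le C\tau^{10}$, with $C$ absolute. In the norm $(\frac1n\sum_i\mathbb E|\cdot|^4)^{1/4}$, the increase is thus at most
$$C\tau^{5/2}\chi_\tau^{-4}\le C\varepsilon^{-1}(\varepsilon^2\tau)^{-1/6}.$$
The values of $\tau$ decrease at least geometrically, so these bounds sum to $O(1/\varepsilon)$. Hence $\mathbb E\sum_i(G^i)^4=O(n\varepsilon^{-4})$, and Appendix A.4 applies unchanged.

*Number of epochs.* Put $\tau_*=n^3/\varepsilon^2$. If $\tau=\tau_*v$ with $v\ge4^{12}$, the epoch is a modified one and leaves at most $4\tau_*v^{2/3}\le\tau_*v^{3/4}$ periods. After $O(\log\log T)$ epochs the remaining time is $O(\tau_*)$, and $O(\log\tau_*)$ further epochs suffice. ∎

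## B. Additional results

**Lemma 2.** *Let $X$ be a sum of independent centered variables, each bounded by $1$ in absolute value, with total variance $v^2\ge1$. Then $\mathbb E|X-a|\ge v/4$ for every real $a$.*

*Proof.* We have $\mathbb EX^4\le3v^4+v^2\le4v^4$. Hölder's inequality gives $\mathbb E|X|\ge v^3/(\mathbb EX^4)^{1/2}\ge v/2$. Since $|a|\le\mathbb E|X-a|$, we also have $\mathbb E|X|\le2\,\mathbb E|X-a|$. ∎

**Lemma 3.** *Let $U\ge0$ have mean $\bar u>0$, and let $J=\frac1n\sum_i|U^i-\bar u|$. For every $q\in[-\infty,1)$,*
$$\bar u-w_q(U)\ge\tfrac1{16}\min\{J,\ \kappa J^2/\bar u\}.$$

*Proof.* The case $J=0$ is trivial. By homogeneity and continuity, assume $\bar u=1$ and $U>0$, so that $0<J\le2$. Put $\kappa'=\min\{\kappa,1/J\}$ and $t=\kappa'J^2/8$. Then $t\le1/4$ and $\kappa't\le1/8$.

The increasing function $\psi(v)=\int_1^vs^{-\kappa'}\,ds$ satisfies $\psi(v)\le(v-1)-\kappa'(1-v)_+^2/2$. The mean of $(1-U^i)_+$ is $J/2$, so
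$$\psi\big(w_{1-\kappa'}(U)\big)=\frac1n\sum_i\psi(U^i)\le-t.$$
On the other hand,
$$\psi(1-t/2)\ge-\frac t2(1-t/2)^{-\kappa'}\ge-\frac t2e^{\kappa't}>-t.$$
Hence $w_q(U)\le w_{1-\kappa'}(U)\le1-t/2$, which is the claim. ∎
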